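\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbb M}
\newcommand{\bK}{\mathbb K}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
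\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{\bf Anelastic approximation with vacuum for the degenerate compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the joint low-Mach and low-Froude number limit for the compressible Navier--Stokes equations with viscosity proportional to the density, when the static density is allowed to vanish. This happens at the shore of a lake and at the top of a polytropic atmosphere. The potential is any smooth function on the torus, the data are large and ill-prepared, the viscosity coefficient is fixed, and the time interval is arbitrary. No drag, capillarity or cold pressure is added. Along subsequences, global weak solutions converge to weak solutions of the generalized anelastic system in the region occupied by the fluid. The result holds for every adiabatic exponent $\gamma>1$ in two dimensions and for $1<\gamma<2$ in three. In particular, it derives the viscous lake equations with shores and islands from the viscous Saint-Venant system. The main difficulty is that the Bresch--Desjardins entropy is in general unbounded in this limit.
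\end{abstract}

\tableofcontents

\section{Introduction}

On the torus $\Td$, $d\in\{2,3\}$, we study the \emph{primitive system}
\begin{equation}\label{NS}
\begin{cases}
\p_t\vr+\Div(\vr u)=0,\\
\p_t(\vr u)+\Div(\vr u\otimes u)+\ep^{-2}\nabla p(\vr)-2\mu\Div(\vr\,\bD u)=\ep^{-2}\vr\nabla G .
\end{cases}
\end{equation}
Here $\vr\ge0$ is the density, $u$ the velocity and $\bD u$ its symmetric gradient. The coefficient $\mu>0$ and the potential $G\in C^\infty(\Td)$ are fixed. The Mach and Froude numbers both equal $\ep\in(0,1)$. The pressure is $p(\vr)=a\vr^\gamma$ with $\gamma>1$. After multiplying $\ep$ and $G$ by constants, we may take $a=(\gamma-1)/\gamma$. For $d=\gamma=2$, system \eqref{NS} is the viscous Saint-Venant system, in which $\vr$ is the depth of the water and $-G$ is the elevation of the bottom.

\subsection{The anelastic system with vacuum}

At leading order the density is a static state $b$, that is, $\nabla p(b)=b\nabla G$. The static state of least potential energy is
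\begin{equation}\label{b}
b=G_+^{\alpha},\qquad \alpha=\frac1{\gamma-1},
\end{equation}
where the additive constant in $G$ fixes the total mass. It is positive everywhere only if there is enough fluid to cover the highest point of the bottom. In general the fluid occupies the \emph{wet region}
\[
\cO=\{x\in\Td:\ G(x)>0\},
\]
which we assume nonempty. We call $\p\cO$ the \emph{shore}. Every nonempty open subset of $\Td$ is the wet region of some smooth potential. The formal limit of \eqref{NS} is the generalized anelastic system
\begin{equation}\label{AN}
\Div(bU)=0,\qquad b\big(\p_tU+U\cdot\nabla U+\nabla\Pi\big)=2\mu\Div(b\,\bD U)\qquad\text{in }\cO .
\end{equation}
For $d=\gamma=2$ these are the viscous lake equations.

\subsection{Derivation of the anelastic approximation: previous results}

For constant viscosity, the limit was proved for weak solutions and ill-prepared data by Masmoudi \cite{Ma} and by Feireisl, M\'alek, Novotn\'y and Stra\v skraba \cite{FMNS}. See Ou and Wang \cite{OW} for convergence rates in bounded domains.

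For the degenerate viscosity in \eqref{NS}, the theory of weak solutions \cite{VY,LX,LV,BVY} rests on the Bresch--Desjardins (BD) entropy \cite{BD} and its variant, the $\kappa$-entropy \cite{BDZ}. Three derivations of \eqref{AN} are available.
\begin{enumerate}
\item[(1)] Bresch, Gisclon and Lin \cite{BGL} treat well-prepared data for the Saint-Venant system with drag terms.
\item[(2)] Fanelli and Zatorska \cite{FZ} treat ill-prepared data for the system with an added cold pressure.
\item[(3)] Chaudhuri, Fanelli, Li and Zatorska \cite{CFLZ}, whose paper is our starting point, remove all added terms. On $\mathbb T^3$ they treat well-prepared data, during the lifespan of a strong solution of \eqref{AN}. On $\R^3$ they treat ill-prepared data with vanishing viscosity.
\end{enumerate}
These three results, like \cite{Ma,FMNS}, assume $\inf b>0$.

The lake equations with vanishing depth have a theory of their own; see Bresch and M\'etivier \cite{BM}, Jiu, Niu and Wu \cite{JNW}, and Al Taki and Lacave \cite{AL}. Ou \cite{Ou} proved a low-Mach and low-Froude limit with a vacuum boundary for classical solutions in one dimension. We know of no published derivation with a shore for weak solutions in several dimensions.

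\subsection{Main contributions of this work}

We derive \eqref{AN} from \eqref{NS} with no assumption on the wet region, globally in time and for ill-prepared data. The admissible exponents include shallow water in two dimensions and all ideal gases, $1<\gamma\le5/3$, in three.

The results (1)--(3) depend on a bound for the BD entropy that is uniform in $\ep$. With a shore, such a bound can be false. If $\gamma\ge2$ and $\nabla G\ne0$ at one point of the shore, then $\nabla\sqrt b\notin L^2$. By lower semicontinuity, $\|\nabla\sqrt{\vr_\ep}\|_{L^2}\to\infty$ whenever $\vr_\ep\to b$. For $\gamma<2$, the relative entropy method still requires bounds on derivatives of $\log b$, which are infinite at the shore. We therefore work without uniform control of $\nabla\sqrt\vr$, of $\sqrt\vr\,\nabla u$, or of $\nabla(\vr-b)/\ep$. The proof has three steps.
\begin{enumerate}
\item[(1)] Although the BD entropy diverges, its pressure dissipation forces $\vr^{\gamma/2}\to b^{\gamma/2}$ strongly in $L^2_tH^1_x$, at a rate independent of the shape of the shore.
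\item[(2)] Inside $\cO$, the velocity may jump across thin layers of vacuum at no viscous cost. We show that, after a cut-off, its symmetric gradient is the sum of a term bounded in $L^2$ and a term small in $L^1$. This excludes concentration of kinetic energy up to a speed larger than the sound speed $1/\ep$. Faster fluid is removed by renormalization.
\item[(3)] We divide the momentum equation by the density, so that the singular term is a gradient up to a small error. The vorticity is then compact in time, and no analysis of acoustic waves is needed.
\end{enumerate}
Renormalization in the velocity is due to Vasseur and Yu \cite{VY} and Lacroix-Violet and Vasseur \cite{LV}. Eliminating the singular term by a curl is a classical idea; see M\'etivier and Schochet \cite{MS}, and the local method of Lions and Masmoudi \cite{LM}.

\subsection*{Structure of the paper}

Section \ref{s:res} states the results. Section \ref{s:unif} contains the uniform bounds, and Section \ref{s:comp} proves compactness in space. Section \ref{s:ill} carries out the limit for ill-prepared data. Section \ref{s:shore} deals with the shore and with well-prepared data. Section \ref{s:end} lists what remains open. The Appendix constructs the weak solutions to which the theorems apply.

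\section{Formulation of the main results}\label{s:res}

We fix $T>0$ and $\kappa\in(0,1)$, and write $L^qL^s$ for $L^q(0,T;L^s(\Td))$. Integrals without a domain are over $\Td$ or $(0,T)\times\Td$. Our conventions are $(\nabla u)_{ij}=\p_ju_i$ and $(u\otimes v)_{ij}=u_iv_j$, and $u\odot v$ is the symmetric part of $u\otimes v$. We also fix a smooth nondecreasing function $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{Weak solutions to the primitive system}

Let $P(\vr)=\vr^\gamma/\gamma$ and
\[
H(\vr)=P(\vr)-P(b)-G(\vr-b)=P(\vr)-P(b)-P'(b)(\vr-b)+G_-\vr\ \ge0 .
\]
For $k\in[0,1]$, and with $c_\gamma=4(\gamma-1)/\gamma^2$, set
\begin{align*}
\cE_k&=\int\Big(\tfrac12\big|\sqrt\vr\,u+4k\mu\nabla\sqrt\vr\big|^2+8k(1-k)\mu^2|\nabla\sqrt\vr|^2+\ep^{-2}H(\vr)\Big),\\
\cQ(\vr)&=\int\Big(c_\gamma|\nabla\vr^{\gamma/2}|^2+\vr\,\Delta G\Big).
\end{align*}

\begin{Definition}\label{d:sol}
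A pair $(\vr,u)$, with $\vr\ge0$ and $u=0$ on $\{\vr=0\}$, is an \emph{entropy solution} of \eqref{NS} with data $(\vr_0,u_0)$ and \emph{defect constant} $\Lambda$ if the following hold.
\begin{enumerate}
\item[(i)] $\sqrt\vr\in L^\infty H^1$, $\vr^{\gamma/2}\in L^\infty L^2\cap L^2H^1$ and $\sqrt\vr\,u\in L^\infty L^2$. There is a matrix field $\bM\in L^2L^2$, which stands for $\sqrt\vr\,\nabla u$, such that
\begin{equation}\label{compat}
\nabla(\vr u)=\sqrt\vr\,\bM+2\sqrt\vr\,u\otimes\nabla\sqrt\vr .
\end{equation}
Its symmetric and antisymmetric parts are denoted by $\bS$ and $\bA$.
\item[(ii)] The continuity equation holds in $\mathcal D'([0,T)\times\Td)$ with initial value $\vr_0$.
\item[(iii)] For each $\varphi\in C_c^\infty(\R^d)$ there is a measure $R_\varphi$ on $[0,T)\times\Td$, of total variation at most $\Lambda\|\nabla^2\varphi\|_\infty$, such that
\begin{equation}\label{ren}
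\p_t(\vr\varphi(u))+\Div(\vr\varphi(u)u)=2\mu\Div\big(\sqrt\vr\,\bS\,\nabla\varphi(u)\big)-\ep^{-2}\nabla\varphi(u)\cdot\big(\nabla p(\vr)-\vr\nabla G\big)+R_\varphi
\end{equation}
in $\mathcal D'([0,T)\times\Td)$, with initial value $\vr_0\varphi(u_0)$.
\item[(iv)] For $k=0$ and for $k=\kappa$, and for a.e.\ $t$,
\begin{equation}\label{ent}
\cE_k(t)+2\mu\int_0^t\!\!\int\big((1-k)|\bS|^2+k|\bA|^2\big)+\frac{2k\mu}{\ep^2}\int_0^t\cQ(\vr)\le\cE_k(0).
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
Condition (iii) is the renormalized formulation of \cite{LV,BVY}. Letting $\varphi$ tend to a coordinate function gives the momentum equation in the sense of distributions. For a smooth solution, $R_\varphi=-2\mu\nabla^2\varphi(u):(\bM\bS)$. For $k=0$, \eqref{ent} is the energy inequality. For $k=\kappa$ it is the $\kappa$-entropy inequality used in \cite{CFLZ}, with the work of the force integrated by parts.
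\end{Remark}

Throughout the paper,
\begin{equation}\label{range}
d=2\text{ and }\gamma>1,\qquad\text{or}\qquad d=3\text{ and }1<\gamma<2,
\end{equation}
and
\[
\beta=\min\Big\{\frac2{2\gamma-1},\frac67\Big\}.
\]
Thus $\beta>2/3$ when $d=3$. We consider data $(\vr_{0,\ep},u_{0,\ep})$ such that
\begin{equation}\label{data}
\begin{gathered}
E_\ep:=\int\Big(\tfrac12\vr_{0,\ep}|u_{0,\ep}|^2+\ep^{-2}H(\vr_{0,\ep})\Big)\le C,\qquad
\int|\nabla\sqrt{\vr_{0,\ep}}|^2\le C\ep^{\beta-2},\\
\sqrt{\vr_{0,\ep}}\,u_{0,\ep}\rightharpoonup\sqrt b\,u_0\quad\text{weakly in }L^2(\cO).
\end{gathered}
\end{equation}
No constraint is imposed on $u_0$, and the initial BD entropy may diverge.

\begin{Remark}
For small $\ep$, examples are given by $u_{0,\ep}=u_0\in L^2$ and
\[
\vr_{0,\ep}=\theta(G/\ell)^2\,b+\ep\sigma,\qquad \ell=\ep^{2/(\alpha+1)},\qquad\sigma\in C_c^\infty(\cO).
\]
The cut-off contributes at most $C|\{0<G<2\ell\}|=o(1)$ to $E_\ep$. By \eqref{level} below, $\int|\nabla\sqrt{\vr_{0,\ep}}|^2\le C/\ell=C\ep^{2/\gamma-2}$.
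\end{Remark}

\begin{Proposition}\label{p:ex}
Assume \eqref{range} and \eqref{data}. For each $\ep$ there is an entropy solution on $(0,T)$ with data $(\vr_{0,\ep},u_{0,\ep})$, and the defect constants satisfy
\begin{equation}\label{defect}
\Lambda_\ep\le C/\ep .
\end{equation}
\end{Proposition}

This is proved in the Appendix, starting from an existence theorem of \cite{LV}.

\subsection{Weak solutions to the target system}

\begin{Definition}\label{d:tar}
A field $U\in L^2(0,T;H^1_{\rm loc}(\cO))$ is a \emph{weak solution} of \eqref{AN} with datum $u_0$ if the following hold.
\begin{enumerate}
\item[(i)] $\sqrt b\,U\in L^\infty(0,T;L^2(\cO))$ and $\sqrt b\,\bD U\in L^2((0,T)\times\cO)$.
\item[(ii)] The field $bU$, extended by zero, is divergence free on the whole of $\Td$.
\item[(iii)] For all $\psi\in C_c^\infty([0,T)\times\cO;\R^d)$ with $\Div(b\psi)=0$,
\begin{equation}\label{weak}
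\int_0^T\!\!\int_\cO b\big(U\cdot\p_t\psi+U\otimes U:\nabla\psi-2\mu\,\bD U:\bD\psi\big)+\int_\cO b\,u_0\cdot\psi(0)=0 .
\end{equation}
\end{enumerate}
\end{Definition}

Condition (ii) says in particular that no mass crosses the shore. The gradient part of $u_0$, which generates acoustic waves, does not contribute to \eqref{weak}.

\subsection{Statement of the main results}

\begin{Theorem}[Ill-prepared data, arbitrary wet region]\label{T1}
Let $G\in C^\infty(\Td)$ and assume \eqref{range}. Let $(\vr_\ep,u_\ep)$ be any family of entropy solutions satisfying \eqref{data} and \eqref{defect}. Then
\begin{equation}\label{rate}
\big\|\vr_\ep^{\gamma/2}-b^{\gamma/2}\big\|_{L^\infty L^2}\le C\ep,\qquad
\big\|\vr_\ep^{\gamma/2}-b^{\gamma/2}\big\|_{L^2H^1}\le C\ep^{\beta/2}.
\end{equation}
Every sequence $\ep\to0$ has a subsequence along which
\[
\sqrt{\vr_\ep}\,u_\ep\overset{*}{\rightharpoonup}\sqrt b\,U\ \text{ in }L^\infty(0,T;L^2(\cO)),\qquad
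\bS_\ep\rightharpoonup\sqrt b\,\bD U\ \text{ in }L^2((0,T)\times\cO),
\]
where $U$ is a weak solution of \eqref{AN} with datum $u_0$. Moreover, for a.e.\ $t$,
\begin{equation}\label{limen}
\frac12\int_\cO b|U(t)|^2+2\mu\int_0^t\!\!\int_\cO b|\bD U|^2\le\limsup_{\ep\to0}E_\ep .
\end{equation}
\end{Theorem}

The second theorem shows that, for a sloping shore and $\gamma\le2$, the limit satisfies the equations up to the shore, and that no force acts there.

\begin{Theorem}[The shore, and well-prepared data]\label{T2}
In the setting of Theorem \ref{T1}, assume also that $\gamma\le2$ and that $\nabla G\ne0$ on $\{G=0\}$.
\begin{enumerate}
\item[(a)] Identity \eqref{weak} holds for all $\psi\in C_c^\infty([0,T)\times\overline\cO;\R^d)$ with $\Div(b\psi)=0$ in $\cO$.
\item[(b)] Suppose that $E_\ep\to\frac12\int_\cO b|u_0|^2$ and that \eqref{AN} has a solution $(W,\Pi)\in C^\infty([0,T]\times\overline\cO)$ with $W(0)=u_0$. Then $U=W$, and the whole family satisfies $\sqrt{\vr_\ep}\,u_\ep\to\sqrt b\,W$ strongly in $L^2((0,T)\times\Td)$.
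\end{enumerate}
\end{Theorem}

\section{Uniform bounds}\label{s:unif}

From now on we omit the index $\ep$ on the solutions, and we set
\[
f=\vr^{\gamma/2},\qquad g=b^{\gamma/2}=G_+^{(\alpha+1)/2}.
\]
Constants $C$ do not depend on $\ep$, and $o(1)$ refers to the limit $\ep\to0$.

\subsection{Consequences of the energy inequality}

We have $H(\vr)\ge c(f-g)^2$ with $c=c(\gamma)>0$. This is clear where $b=0$. Elsewhere, homogeneity reduces it to $b=1$, and then the quotient of the two sides is continuous and has positive limits at $\vr=0,1,\infty$. So \eqref{ent} with $k=0$ gives
\begin{equation}\label{en}
\|\sqrt\vr\,u\|_{L^\infty L^2}+\|\bS\|_{L^2L^2}\le C,\qquad\|f-g\|_{L^\infty L^2}\le C\ep .
\end{equation}
If $\gamma\le2$, then $|\vr-b|\le C|f-g|(1+f+g)$. If $\gamma>2$, then $|\vr-b|\le|f-g|^{2/\gamma}$. In both cases
\begin{equation}\label{L1}
\|\vr-b\|_{L^\infty L^1}\le C\ep^{\min\{1,2/\gamma\}}\le C\ep^\beta .
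\end{equation}
The initial data satisfy the corresponding bounds.

\subsection{Strong convergence of the density gradient}

\begin{Lemma}\label{l:grad}
We have $g\in H^1(\Td)$ and $\|f-g\|_{L^2H^1}^2\le C\ep^\beta$.
\end{Lemma}

\begin{proof}
Let $\nu,\ell>0$. Multiply $\Delta G$ by $\min\{\max\{G,\delta\},\ell\}^\nu$, integrate by parts, and let $\delta\to0$. This gives
\begin{equation}\label{level}
\nu\int_{\{0<G<\ell\}}G^{\nu-1}|\nabla G|^2=-\int\min\{G_+,\ell\}^\nu\,\Delta G\le C\ell^\nu .
\end{equation}
Take $\nu=\alpha$ and $\ell>\max G$. Since $c_\gamma|\nabla g|^2=\alpha G^{\alpha-1}|\nabla G|^2$ in $\cO$, we obtain $g\in H^1$ and $\cQ(b)=0$. Hence, for a.e.\ $t$,
\begin{equation}\label{Qid}
\cQ(\vr)=c_\gamma\int|\nabla(f-g)|^2+2c_\gamma\int\nabla(f-g)\cdot\nabla g+\int(\vr-b)\Delta G .
\end{equation}

To estimate the middle term we cut off $\nabla g$ near the shore. Let $\bar\alpha=\min\{\alpha,3/2\}$, so that $\beta=2\bar\alpha/(\bar\alpha+2)$. For $\ell\in(0,1)$ let $Z=\theta(G/\ell)\nabla g$, which is a smooth field on $\Td$. By \eqref{level},
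\[
\|\nabla g-Z\|_{L^2}^2\le C\ell^{\bar\alpha}.
\]
Since $G$ and its derivatives are bounded,
\[
|\Div Z|^2\le C\,\mathbf 1_{\{G>\ell\}}\big(G^{\bar\alpha-3}|\nabla G|^2+G^{\bar\alpha-2}\big).
\]
Apply \eqref{level} with $\nu=1$ on each layer $\{2^j\ell<G\le2^{j+1}\ell\}$, $j\ge0$, and sum. As $\bar\alpha<2$, we get $\|\Div Z\|_{L^2}^2\le C\ell^{\bar\alpha-2}$. Integrating by parts against $Z$ and using \eqref{en},
\[
2\Big|\int\nabla(f-g)\cdot\nabla g\Big|\le\frac12\int|\nabla(f-g)|^2+C\ell^{\bar\alpha}+C\ep\,\ell^{\bar\alpha/2-1}.
\]
With $\ell=\ep^{2/(\bar\alpha+2)}$, the last two terms are both $C\ep^\beta$. From \eqref{Qid} and \eqref{L1},
\[
\frac{c_\gamma}2\int|\nabla(f-g)|^2\le\cQ(\vr)+C\ep^\beta .
\]
Finally, \eqref{ent} with $k=\kappa$ and \eqref{data} give $\int_0^T\cQ(\vr)\le C\ep^2\cE_\kappa(0)\le C\ep^\beta$.
\end{proof}

This proves \eqref{rate}. We make no further use of the $\kappa$-entropy inequality in Sections \ref{s:unif}--\ref{s:shore}.

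\subsection{The residual set}

Fix $\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$. Let $\omega=\supp\chi$, and let $\omega_0$ be the interior of $\{\chi=1\}$. Constants may now depend on $\chi$. On $\omega$ we have $0<\underline b\le b\le\overline b$. Define
\[
I=[\underline b/2,2\overline b],\qquad\cB=\{(t,x)\in(0,T)\times\omega:\ \vr(t,x)\notin I\},
\]
and let $\cB_t$ be the section of $\cB$ at time $t$.

\begin{Lemma}\label{l:res}
We have $|\cB_t|\le C\ep^2$ for a.e.\ $t$, $\ |\cB|=o(\ep^2)$, and $\|\nabla f\|_{L^2(\cB)}\le C\ep^{\beta/2}$.
\end{Lemma}

\begin{proof}
On $\cB$ we have $|f-g|\ge c>0$, so the first bound follows from \eqref{en}. Choose $q>4/\beta$ with $H^1\subset L^q$. For $d=3$ we can take $q=6$, because $\beta>2/3$. Then $|\cB_t|^{2/q}\le C\|(f-g)(t)\|_{H^1}^2$, and therefore
\[
|\cB_t|\le C\ep^{2-4/q}\|(f-g)(t)\|_{H^1}^2 .
\]
By Lemma \ref{l:grad}, $|\cB|\le C\ep^{2-4/q+\beta}=o(\ep^2)$. The last bound follows from Lemma \ref{l:grad}, since $\nabla g$ is bounded on $\omega$.
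\end{proof}

\section{Compactness in space}\label{s:comp}

\subsection{The velocity away from vacuum}

Let $\tilde\eta$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,\underline b/16]$ and to $1$ on $[\underline b/8,\infty)$. Set
\[
w=\chi\,\tilde\eta(\vr)\,u .
\]
By \eqref{compat}, $\vr u\in L^2W^{1,1}$. The factor $\tilde\eta(\vr)/\vr$ is a bounded Lipschitz function of $\sqrt\vr\in L^\infty H^1$. All products in the Leibniz rule are integrable, so $w\in L^2W^{1,1}$ and
\begin{equation}\label{split}
\bD w=\bF_1+\bF_2,\qquad
\bF_1=\chi\frac{\tilde\eta(\vr)}{\sqrt\vr}\,\bS+\tilde\eta(\vr)\,u\odot\nabla\chi,\qquad
\bF_2=\chi\,u\odot\nabla\tilde\eta(\vr).
\end{equation}
We have $|\bF_2|\le C\sqrt\vr\,|u|\,|\nabla f|\,\mathbf 1_\cB$. So \eqref{en} and Lemma \ref{l:res} give
\begin{equation}\label{Fb}
\|w\|_{L^\infty L^2}+\|\bF_1\|_{L^2L^2}\le C,\qquad\|\bF_2\|_{L^2L^1}\le C\ep^{\beta/2}.
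\end{equation}

By \eqref{en}, we may pass to a subsequence along which $\sqrt\vr\,u$ converges weakly-$*$ in $L^\infty L^2$ and $\bS$ converges weakly in $L^2L^2$. This subsequence does not depend on $\chi$. Denote the restrictions of the limits to $\cO$ by $\sqrt b\,U$ and $\overline\bS$.

By \eqref{L1}, $\sqrt\vr\to\sqrt b$ in $L^\infty L^2$. Hence $\vr u$ converges in distributions on $(0,T)\times\Td$ to $bU$ extended by zero. The continuity equation then gives Definition \ref{d:tar}(ii).

The function $\tilde\eta(\vr)/\sqrt\vr$ is bounded and converges in measure to $b^{-1/2}$ on $(0,T)\times\omega$. So $w\rightharpoonup\chi U$ in $L^2L^2$, and \eqref{split} gives
\[
\bD(\chi U)=\chi\,b^{-1/2}\,\overline\bS+U\odot\nabla\chi .
\]
Since $\chi$ is arbitrary, Korn's inequality yields
\begin{equation}\label{Sid}
U\in L^2(0,T;H^1_{\rm loc}(\cO)),\qquad\overline\bS=\sqrt b\,\bD U .
\end{equation}
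Now multiply the energy inequality by a nonnegative function of time, integrate, and use weak lower semicontinuity. This proves \eqref{limen} and Definition \ref{d:tar}(i). It remains to prove \eqref{weak}.

\subsection{Truncation above the speed of sound}

Choose $s$ and $\lambda$ such that
\begin{equation}\label{window}
1<s<\frac d{d-1},\qquad\lambda>1,\qquad\lambda(2-s)<\frac{s\beta}2 .
\end{equation}
This is possible. Indeed, at $s=d/(d-1)$ and $\lambda=1$, the last inequality reads $\beta>0$ for $d=2$ and $\beta>2/3$ for $d=3$. Define
\[
L=\ep^{-\lambda},\qquad\cT(z)=\big(1-\theta(|z|/L)\big)z\quad(z\in\R^d).
\]
Then $\cT(z)=z$ for $|z|\le L$, and
\[
|\cT(z)|\le\min\{|z|,2L\},\qquad|\nabla\cT|\le C,\qquad|\nabla^2\cT|\le C/L .
\]
A superscript $\delta$ denotes convolution in $x$ with a standard even mollifier $m_\delta$ supported in the ball of radius $\delta\le1$.

\begin{Lemma}\label{l:comp}
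For each $\delta$, we have $\|w^\delta\|_{L^\infty L^\infty}\le C_\delta$. Moreover, with $C$ independent of $\delta$,
\begin{gather}
\limsup_{\ep\to0}\|w^\delta\|_{L^2H^1}\le C,\label{H1}\\
\limsup_{\ep\to0}\Big(\|\cT(w)-w^\delta\|_{L^2L^2}+\iint|\cT(w)|\,|w-w^\delta|\Big)\le C\delta .\label{noconc}
\end{gather}
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{Fb}. We use the identity $\Delta w=2\Div\bD w-\nabla\tr\bD w$, and define
\[
w_2=\Delta^{-1}\big(2\Div\bF_2-\nabla\tr\bF_2\big),\qquad w_1=w-w_2 .
\]
Then $\Delta w_1=2\Div\bF_1-\nabla\tr\bF_1$. The gradient of the Green function of the torus belongs to $L^s$. So \eqref{Fb} gives
\[
\|\nabla w_1\|_{L^2L^2}\le C,\qquad\|w_2\|_{L^2L^s}\le C\ep^{\beta/2}.
\]
In particular $w_2^\delta\to0$ in $L^2H^1$ for fixed $\delta$, which proves \eqref{H1}. By \eqref{window},
\begin{equation}\label{key}
\iint|w_2|\min\{|w_2|,L\}\le L^{2-s}\iint|w_2|^s\le C\ep^{s\beta/2-\lambda(2-s)}\longrightarrow0 .
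\end{equation}

Write $w-w^\delta=e+w_2$, where $e=w_1-w_1^\delta-w_2^\delta$. Then $\|e\|_{L^2L^2}\le C\delta+o(1)$. For small $\ep$ we have $|w^\delta|\le L$, so $\cT(w^\delta)=w^\delta$ and
\[
|\cT(w)-w^\delta|\le C|e|+C\min\{|w_2|,L\}.
\]
Together with \eqref{key}, this bounds the first term in \eqref{noconc}. For the second term,
\[
|\cT(w)|\,|w-w^\delta|\le|w||e|+|w^\delta||w_2|+C|e||w_2|+C|w_2|\min\{|w_2|,L\}.
\]
The integrals of the second and fourth terms tend to zero. Those of the first and third are at most $C\delta+o(1)$, because $\|w_2\|_{L^2L^2}\le\|w-w^\delta\|_{L^2L^2}+\|e\|_{L^2L^2}\le C+o(1)$.
\end{proof}

\section{Singular limit for ill-prepared initial data}\label{s:ill}

\subsection{An equation for the velocity}

Let $\eta\in C_c^\infty((\underline b/4,\infty))$ take values in $[0,1]$ and equal $1$ on $I$. Note that
\begin{equation}\label{uw}
u=w\quad\text{wherever }x\in\omega_0\text{ and }\vr\ge\underline b/8 .
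\end{equation}
Define
\[
\Theta(\vr)=\frac{\eta(\vr)}\vr,\qquad v=\eta(\vr)\cT(u),\qquad
\mathfrak d=\frac{\eta(\vr)-\vr\eta'(\vr)}{\sqrt\vr}\tr\bS,
\]
and let $v_0$ be given by the same formula at $t=0$. The field $\mathfrak d$ is bounded in $L^2L^2$.

In $\omega_0$ we have $|v|\le|w|$, and $v=w$ outside $\cB\cup\{|w|>L\}$. By Lemma \ref{l:res} and Chebyshev's inequality,
\begin{equation}\label{vw}
\|v-w\|_{L^\infty(0,T;L^1(\omega_0))}\le C(\ep+L^{-1}).
\end{equation}
The same argument at $t=0$, together with \eqref{data}, shows that $v_0\rightharpoonup u_0$ in $L^2(\omega_0)$.

For $\xi\in C_c^\infty([0,T)\times\omega_0;\R^d)$, set $\|\xi\|_*=\sup_t\|\xi(t)\|_{C^1}$ and, summing over repeated indices,
\begin{align*}
\cC(\xi)&=\iint\Big(\eta(\vr)\,\cT(w)\otimes w:\nabla\xi+\mathfrak d\,\cT(w)\cdot\xi\Big),\\
\cV(\xi)&=2\mu\iint\sqrt\vr\,\bS_{jk}\,(\p_k\cT_i)(w)\,\p_j\big(\Theta(\vr)\xi_i\big).
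\end{align*}
By \eqref{en}, \eqref{Fb} and Lemma \ref{l:grad},
\begin{equation}\label{CV}
|\cC(\xi)|+|\cV(\xi)|\le C\|\xi\|_* .
\end{equation}

\begin{Lemma}\label{l:vel}
If $\Div\xi=0$, then
\begin{equation}\label{vel}
\Big|\iint v\cdot\p_t\xi+\int v_0\cdot\xi(0)+\cC(\xi)-\cV(\xi)\Big|\le o(1)\,\|\xi\|_*,
\end{equation}
where $o(1)$ does not depend on $\xi$.
\end{Lemma}

\begin{proof}
\emph{Step 1: division by the density.} In this step $\ep$ is fixed. Take $\varphi=\cT_i$ in \eqref{ren}, and write
\[
n=\vr\varphi(u),\qquad\Sigma=2\mu\sqrt\vr\,\bS\,\nabla\varphi(u).
\]
We use the test function $(\Theta(\vr^\delta)\xi_i)^\delta$. It is admissible because it is smooth in $x$ and, by the continuity equation, Lipschitz in $t$. The terms in which $\Theta$ is differentiated are
\begin{equation}\label{three}
\iint\xi_i\,\Theta'(\vr^\delta)\Big(n^\delta\p_t\vr^\delta+(nu)^\delta\cdot\nabla\vr^\delta-\Sigma^\delta\cdot\nabla\vr^\delta\Big).
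\end{equation}
Since $\varphi$ has compact support, $|n^\delta|+|(nu)^\delta|\le C_L\vr^\delta$. Hence $\Theta'(\vr^\delta)n^\delta$ and $\Theta'(\vr^\delta)(nu)^\delta$ are bounded uniformly in $\delta$. By \eqref{compat}, both $\nabla\vr$ and
\[
\p_t\vr=-\sqrt\vr\tr\bS-u\cdot\nabla\vr
\]
belong to $L^1L^1$. By the Cauchy--Schwarz inequality,
\[
|\Sigma^\delta\cdot\nabla\vr^\delta|\le C\vr^\delta\big(|\bS|^2+|\nabla\sqrt\vr|^2\big)^\delta .
\]
So we may let $\delta\to0$ in \eqref{three}, by generalized dominated convergence. The first two terms combine to
\[
\xi_i\,n\,\Theta'(\vr)(\p_t\vr+u\cdot\nabla\vr)=\xi_i\,\varphi(u)\,\mathfrak d .
\]
In the other terms of the weak formulation, an $L^1$-convergent factor multiplies a bounded factor that converges in measure. The measure $R_\varphi$ contributes at most $C\Lambda_\ep L^{-1}\|\xi\|_*$.

Sum over $i$ and use \eqref{uw} and \eqref{defect}. We find that the expression inside the absolute value in \eqref{vel} equals $\ep^{-2}\cP$, up to an error of at most $C(\ep L)^{-1}\|\xi\|_*$. Here
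\[
\cP=\iint\xi_i\,(\p_j\cT_i)(w)\big(\p_j\pi(\vr)-\eta(\vr)\p_jG\big),\qquad
\pi(\vr)=\int_0^\vr\eta(\sigma)\frac{p'(\sigma)}\sigma\,d\sigma .
\]

\emph{Step 2: the singular term.} Write $\p_j\cT_i=\delta_{ij}+e_{ij}$. The functions $e_{ij}$ are bounded and vanish for $|z|\le L$. Since $\Div\xi=0$, the contribution of $\delta_{ij}$ to $\cP$ is
\[
\iint(1-\eta(\vr))\,\xi\cdot\nabla G,
\]
which is at most $C|\cB|\,\|\xi\|_*$. By \eqref{Fb}, the set $\{|w|>L\}$ has space-time measure at most $CL^{-2}$. So the term containing $e_{ij}\p_jG$ is at most $CL^{-2}\|\xi\|_*$.

In the remaining term we integrate by parts. This is allowed because, for a.e.\ $t$, both $\pi(\vr)$ and $e_{ij}(w)$ are bounded and lie in $W^{1,1}$. We get
\[
\iint\xi_i\,e_{ij}(w)\,\p_j\pi(\vr)=-\iint\pi(\vr)\Big(e_{ij}(w)\,\p_j\xi_i+\xi_i\,\nabla^2\cT_i(w):\bD w\Big).
\]
Only the symmetric part of $\nabla w$ appears, because the Hessian $\nabla^2\cT_i$ is symmetric. Furthermore $\pi(\vr)\bF_2=0$, since $\pi$ vanishes on the support of $\tilde\eta'$. The right-hand side is therefore at most
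\[
C\Big(|\{|w|>L\}|+L^{-1}\|\bF_1\|_{L^2L^2}\,|\{|w|>L\}|^{1/2}\Big)\|\xi\|_*\le CL^{-2}\|\xi\|_* .
\]
Altogether, the left-hand side of \eqref{vel} is at most
\[
C\big(\ep^{-2}|\cB|+(\ep L)^{-2}+(\ep L)^{-1}\big)\|\xi\|_* .
\]
The factor in parentheses tends to zero, by Lemma \ref{l:res} and because $\lambda>1$.
\end{proof}

\subsection{The convective term}

\begin{Lemma}\label{l:conv}
If $\Div\xi=0$, then $\ \cC(\xi)\to-\iint\xi\cdot(U\cdot\nabla)U$.
\end{Lemma}

\begin{proof}
Take $\delta$ so small that $\omega_0$ contains the closed $\delta$-neighbourhood of the spatial support of $\xi$. Constants in this proof may depend on $\xi$.

\emph{Step 1: reduction to mollified fields.} We have
\[
|\eta(\vr)\cT(w)\otimes w-w^\delta\otimes w^\delta|\le|\cT(w)||w-w^\delta|+|\cT(w)-w^\delta||w^\delta|+(1-\eta(\vr))|w^\delta|^2 .
\]
On the support of $\xi$, the last term is at most $C_\delta\mathbf 1_\cB$. By Lemma \ref{l:comp}, with $\phi=w^\delta\cdot\xi$,
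\[
\Big|\cC(\xi)-\iint\big(w^\delta\otimes w^\delta:\nabla\xi+\phi\,\mathfrak d\big)\Big|\le C\delta+o(1).
\]
In $\omega_0$, \eqref{split} gives $|\mathfrak d-\Div w|\le C|\bS|\mathbf 1_\cB+C|\bF_2|$, which tends to zero in $L^1$. As $|\phi|\le C_\delta$, we may replace $\mathfrak d$ by $\Div w$. Next, by \eqref{Fb} and \eqref{H1},
\[
\Big|\iint\phi\Div(w-w^\delta)\Big|=\Big|\iint(\phi-\phi^\delta)\tr(\bF_1+\bF_2)\Big|\le C\delta+o(1).
\]
So we may also replace $\Div w$ by $\Div w^\delta$. An integration by parts now yields
\begin{equation}\label{red}
\Big|\cC(\xi)+\iint\xi\cdot(w^\delta\cdot\nabla)w^\delta\Big|\le C\delta+o(1).
\end{equation}

\emph{Step 2: compactness of the vorticity.} Let $\Omega_{ij}=\p_jw_i^\delta-\p_iw_j^\delta$. For $x$ in the spatial support of $\xi$,
\[
\Omega_{ij}(t,x)=\int w(t,y)\cdot\zeta_x(y)\,dy,\qquad
\zeta_x(y)=(\p_jm_\delta)(x-y)\,\mathbf e_i-(\p_im_\delta)(x-y)\,\mathbf e_j .
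\]
The field $\zeta_x$ is divergence free and supported in $\omega_0$. Apply Lemma \ref{l:vel} and \eqref{CV} to the test fields $h(t)\zeta_x$, with $h\in C_c^\infty(0,T)$. They show that $t\mapsto\int v(t)\cdot\zeta_x$ is bounded in $BV(0,T)$. It is also bounded in $L^\infty(0,T)$, so it is relatively compact in $L^2(0,T)$. By \eqref{vw}, $\Omega_{ij}(\cdot,x)$ is relatively compact as well.

Its weak limit is the corresponding quantity for $U^\delta:=(\chi U)^\delta$. Since $|\Omega_{ij}|\le C_\delta$, dominated convergence in $x$ shows that $\Omega_{ij}$ converges strongly in $L^2$ on the support of $\xi$.

\emph{Step 3: the limit.} Since $\Div\xi=0$, the gradient of $|w^\delta|^2/2$ does not contribute. Therefore
\[
\iint\xi\cdot(w^\delta\cdot\nabla)w^\delta=\iint\xi_i\,w_j^\delta\,\Omega_{ij}\longrightarrow\iint\xi\cdot(U^\delta\cdot\nabla)U^\delta,
\]
as the product of a weakly and a strongly convergent sequence. Insert this into \eqref{red} and let $\delta\to0$, using \eqref{Sid}.
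\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T1}}

Let $\psi$ be a test field as in Definition \ref{d:tar}. Then $\xi=b\psi$ is smooth and divergence free. Choose $\chi$ so that $\xi$ is supported in $[0,T)\times\omega_0$. We pass to the limit in \eqref{vel}.

By \eqref{vw}, the first two terms converge to
\[
\iint b\,U\cdot\p_t\psi+\int b\,u_0\cdot\psi(0).
\]
By Lemma \ref{l:conv} and $\Div(bU)=0$,
\[
\cC(\xi)\to-\iint b\,\psi\cdot(U\cdot\nabla)U=\iint b\,U\otimes U:\nabla\psi .
\]
For the viscous term, note that $\sqrt\vr\,\nabla\Theta(\vr)=\Gamma(f)\nabla f$, where $\Gamma$ is continuous and compactly supported. Since $f\to g$ in $L^2H^1$, and $\Theta(\vr)=1/\vr$ on $I$,
\[
\sqrt\vr\,\nabla\big(\Theta(\vr)\xi\big)\to\sqrt b\,\nabla\psi\quad\text{strongly in }L^2L^2 .
\]
Also $(\p_k\cT_i)(w)$ is bounded and tends to $\delta_{ik}$ in measure. By \eqref{Sid},
\[
\cV(\xi)\to2\mu\iint b\,\bD U:\bD\psi .
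\]
This proves \eqref{weak}, and with it Theorem \ref{T1}. \qed

\section{The shore and well-prepared initial data}\label{s:shore}

We prove Theorem \ref{T2}. Here $\alpha\ge1$, and $\p\cO=\{G=0\}$ is a smooth compact hypersurface. If it is empty, part (a) is trivial and the cut-offs below are not needed.

\subsection{Test fields that reach the shore}

The flow of $\nabla G/|\nabla G|^2$ identifies a collar of the shore with $[0,\sigma_0)\times\p\cO$, the first coordinate being $\sigma=G$. Let $\psi$ be as in part (a). The flux form of $b\psi$ is a closed $(d-1)$-form in the interior of the collar. Write it as $d\sigma\wedge\varpi_1+\varpi_2$, where $\varpi_1,\varpi_2$ are forms on $\p\cO$ depending on $t$ and $\sigma$. Each of them is $\sigma^\alpha$ times a smooth form.

Closedness gives $\p_\sigma\varpi_2=d_{\p\cO}\varpi_1$, and $\varpi_2=0$ at $\sigma=0$. Hence the flux form equals $d\varpi$, where
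\[
\varpi=\int_0^\sigma\varpi_1\,d\sigma'
\]
is $\sigma^{\alpha+1}$ times a smooth form.

Let $\theta_n(\sigma)=\theta(3+n^{-1}\log\sigma)$. It vanishes for $\sigma\le e^{-2n}$, equals $1$ for $\sigma\ge e^{-n}$, and satisfies $|\sigma\theta_n'|+|\sigma^2\theta_n''|\le C/n$. For large $n$, replace $d\varpi$ by $d(\theta_n\varpi)$ in the collar. This gives the flux form of $b\psi_n$, where
\[
\psi_n=\theta_n(G)\,\psi+G\,\theta_n'(G)\,\zeta
\]
and $\zeta$ is a fixed field, smooth up to the shore. Thus $\psi_n$ is compactly supported in $[0,T)\times\cO$ and $\Div(b\psi_n)=0$, so it can be used in \eqref{weak}.

The fields $\psi_n$ and $\p_t\psi_n$ converge boundedly and pointwise to $\psi$ and $\p_t\psi$. The same is true of $\nabla\psi_n$, except for one term of the form
\[
a_n\otimes\nabla G,\qquad|a_n|\le\frac C{nG}\,\mathbf 1_{\{e^{-2n}<G<e^{-n}\}} .
\]
Since $\alpha\ge1$,
\begin{equation}\label{cap}
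\int_\cO b\big(|a_n|^2+|\nabla\theta_n(G)|^2\big)\le\frac C{n^2}\int_{e^{-2n}}^{e^{-n}}\sigma^{\alpha-2}\,d\sigma\le\frac Cn .
\end{equation}
So this term disappears from the viscous integral in the limit. For the convective integral, the constraint $\Div(bU)=0$ reads $U\cdot\nabla G=-(\gamma-1)G\Div U$. Hence
\[
\iint b\,|U\cdot a_n|\,|U\cdot\nabla G|\le\frac Cn\iint b\,|U|\,|\bD U|\longrightarrow0 .
\]
Letting $n\to\infty$ proves part (a).

\subsection{Well-prepared data}

Let $E=\frac12\int_\cO b|u_0|^2$. Multiply the equation for $W$ by $\theta_n(G)U$, integrate, and let $n\to\infty$ using \eqref{cap}. The pressure drops out by Definition \ref{d:tar}(ii), and we obtain
\[
\int_\cO b\,U\cdot(\p_tW+W\cdot\nabla W)=-2\mu\int_\cO b\,\bD U:\bD W .
\]
The same computation with $W$ in place of $U$ gives the energy equality for $W$. By part (a), we may test the equation for $U$ with $W$ times a cut-off in time. Combine these three identities with \eqref{limen}, whose right-hand side is now $E$, and with $\int_\cO b(U-W)\cdot\nabla|W|^2=0$. For a.e.\ $t$ we get
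\[
\frac12\int_\cO b|U-W|^2(t)+2\mu\int_0^t\!\!\int_\cO b|\bD(U-W)|^2\le-\int_0^t\!\!\int_\cO b\,(U-W)\otimes(U-W):\nabla W .
\]
Gr\"onwall's lemma gives $U=W$. In particular, the limit does not depend on the subsequence.

Finally, integrate in time the energy inequality for $(\vr,u)$ and the energy equality for $W$:
\[
\limsup_{\ep\to0}\iint\Big(\tfrac12\vr|u|^2+2\mu(T-t)|\bS|^2\Big)\le TE=\int_0^T\!\!\int_\cO b\Big(\tfrac12|W|^2+2\mu(T-t)|\bD W|^2\Big).
\]
Each term on the left is weakly lower semicontinuous. So $\|\sqrt\vr\,u\|_{L^2L^2}\to\|\sqrt b\,W\|_{L^2L^2}$, and the convergence is strong on all of $(0,T)\times\Td$. This proves part (b). \qed

\section{Concluding remarks}\label{s:end}

In two dimensions, $\lambda$ in \eqref{window} can be taken arbitrarily large. Assumption \eqref{defect} can then be weakened to $\Lambda_\ep\le C\ep^{-N}$ for any fixed $N$.

Three questions are not settled here.
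\begin{enumerate}
\item[(1)] The case $d=3$, $\gamma\ge2$ remains open. There $\beta\le2/3$, so that the proof of Lemma \ref{l:res} fails and the conditions \eqref{window} are incompatible.
\item[(2)] For $d=2$ and $\gamma>2$, Theorem \ref{T1} gives the equations inside $\cO$ and the absence of mass flux through the shore. It does not identify the tangential stress at the shore, because \eqref{cap} fails.
\item[(3)] For ill-prepared data, the right-hand side of \eqref{limen} includes the initial acoustic energy. We do not prove that it can be removed, or that the limit is unique.
\end{enumerate}

\appendix
\section{Construction of entropy solutions}

We prove Proposition \ref{p:ex}. Here $\ep$ is fixed. For $r>0$ and a given force $F$, consider the continuity equation together with
\begin{equation}\label{reg}
\p_t(\vr u)+\Div(\vr u\otimes u)+\ep^{-2}\nabla p(\vr)=\Div\big(\sqrt\vr\,(2\mu\bS+r\bK)\big)-r\vr|u|^2u+\sqrt\vr\,F .
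\end{equation}
The tensor $\bK=2\nabla^2\sqrt\vr-8\nabla\vr^{1/4}\otimes\nabla\vr^{1/4}$ stands for $\sqrt\vr\,\nabla^2\log\vr$. We use the following result. It is \cite[Theorem 2.1]{LV} with the linear drag set to zero; the constant in the pressure is removed by rescaling $\vr$.

\begin{Theorem}[Lacroix-Violet and Vasseur]\label{LVV}
Let $d\in\{2,3\}$, $\gamma>1$ and $F\in L^1L^2$. Let $\sqrt{\vr_0}\in H^1$, $\vr_0\in L^\gamma$ and $\sqrt{\vr_0}\,u_0\in L^2$. Then the continuity equation and \eqref{reg} have a distributional solution with these data. It satisfies Definition \ref{d:sol}(i) and
\[
\vr^{1/4}u,\ \nabla\vr^{1/4}\in L^4L^4,\qquad\nabla^2\sqrt\vr\in L^2L^2 .
\]
Moreover $\vr\in C([0,T];L^1)$, and $\vr u$ is weakly continuous in time.
\end{Theorem}

\paragraph{Step 1: approximate solutions.}
Apply Theorem \ref{LVV} successively on the intervals $[jr,(j+1)r]$, with
\[
F=\ep^{-2}\sqrt{\vr(jr)}\,\nabla G .
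\]
The state at each time $jr$ is an admissible datum, by weak continuity and lower semicontinuity. We obtain a solution on $[0,T]$ with the regularity stated in Theorem \ref{LVV}. By conservation of mass, $F$ is bounded in $L^\infty L^2$ uniformly in $r$. We set $\bM=0$ on $\{\vr=0\}$.

\paragraph{Step 2: a chain rule.}
Let $y=\nabla\log\vr$ on $\{\vr>0\}$, and $y=0$ elsewhere. The gradient of the continuity equation and \eqref{compat} give
\[
\p_t(\vr y)+\Div(\vr y\otimes u)=-\Div(\sqrt\vr\,\bM^t).
\]
So $z=(u,y)$ satisfies
\[
\p_t(\vr z)+\Div(\vr z\otimes u)=\Div(\sqrt\vr\,\Xi)+h,
\]
where $\Xi=(2\mu\bS+r\bK,-\bM^t)$ and $h=(-\ep^{-2}\nabla p-r\vr|u|^2u+\sqrt\vr F,\,0)$. Write $\mathbb Z=(\bM,\bK)$ for $\sqrt\vr\,\nabla z$. In space-time we have
\[
\vr^{1/4}z\in L^4,\qquad\mathbb Z,\ \Xi\in L^2,\qquad\vr^{-1/4}h\in L^{4/3}.
\]
For the pressure term, the last property uses $\vr\in L^{2\gamma-1}$. This holds under \eqref{range}, because $\vr^{\gamma/2}\in L^{2(d+2)/d}$.

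We claim that, for every $\Phi\in C^2(\R^{2d})$ with bounded Hessian,
\begin{equation}\label{chain}
\p_t(\vr\Phi(z))+\Div(\vr\Phi(z)u)=\Div\big(\sqrt\vr\,\Xi^t\nabla\Phi(z)\big)-\nabla^2\Phi(z):(\mathbb Z\,\Xi^t)+\nabla\Phi(z)\cdot h,
\end{equation}
with the natural initial value. We cut off in the density, as in \cite[Section 3]{LV}.

For $\eta\in C_c^\infty(0,\infty)$ we have $\nabla\eta(\vr)\in L^4$ and $\p_t\eta(\vr)\in L^2$. Also $\vr z\in L^2$, while $\vr z\otimes u$ and $\sqrt\vr\,\Xi$ lie in $L^{4/3}$. So the equation for $z$ may be multiplied by $\eta(\vr)/\vr$. The result shows that $\tilde z=\eta(\vr)z$ satisfies
\[
\tilde z\in L^4L^4\cap L^2H^1,\qquad\p_t\tilde z\in L^{4/3}L^{4/3}+L^2H^{-1}.
\]
Hence $\tilde z\in C([0,T];L^2)$, and the usual chain rule in time applies to it.

Test the equation for $\tilde z$ with $\zeta\,\vr\,\eta_1(\vr)\nabla\Phi(\tilde z)$, where $\zeta$ is smooth and $\eta_1\in C_c^\infty(0,\infty)$ is supported where $\eta=1$. This gives \eqref{chain} with the weight $\eta_1(\vr)$ and with errors bounded pointwise by
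\[
C\,|\vr\,\eta_1'(\vr)|\Big(\sqrt\vr\,(1+|z|^2)|\bM|+(1+|z|)\,|\nabla\sqrt\vr|\,|\Xi|\Big).
\]
The expression in the large parentheses is integrable. Let $\eta_1\uparrow1$ on $(0,\infty)$, with $\vr\eta_1'$ bounded and tending to zero pointwise. Dominated convergence proves \eqref{chain}.

The same cut-offs justify
\[
\int_0^t\!\!\int u\cdot\nabla p=\int P(\vr(t))-\int P(\vr_0),\qquad
\Big|\int_0^t\!\!\int|u|^2u\cdot\nabla\vr\Big|\le C\big\|\sqrt\vr\,|u|^2\big\|_{L^2L^2}\|\bM\|_{L^2L^2}.
\]

\paragraph{Step 3: the entropy inequalities.}
For $k\in[0,1]$, take in \eqref{chain}
\[
\Phi=\tfrac12|u|^2+2k\mu\,u\cdot y+\big(2k\mu^2+\tfrac r2\big)|y|^2 .
\]
The terms containing $\bK:\bS$ cancel, and
\[
\nabla^2\Phi:(\mathbb Z\,\Xi^t)=2\mu\big((1-k)|\bS|^2+k|\bA|^2+kr|\bK|^2\big).
\]
We obtain, for every $t$,
\begin{multline}\label{appent}
\Big[\int\big(\vr\Phi(z)+\ep^{-2}P(\vr)\big)\Big]_0^t+\int_0^t\!\!\int\Big(2\mu\big((1-k)|\bS|^2+k|\bA|^2+kr|\bK|^2\big)+r\vr|u|^4+\frac{2k\mu c_\gamma}{\ep^2}|\nabla\vr^{\gamma/2}|^2\Big)\\
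\le\int_0^t\!\!\int F\cdot\big(\sqrt\vr\,u+4k\mu\nabla\sqrt\vr\big)+Ckr\big\|\sqrt\vr\,|u|^2\big\|_{L^2L^2}\|\bM\|_{L^2L^2}.
\end{multline}
Use this first with $k=0$ and then with $k=1/2$. It bounds, uniformly in $r$, all the norms in Definition \ref{d:sol}(i), as well as $r\iint\vr|u|^4$ and $r\iint|\bK|^2$. In particular, the last term of \eqref{appent} is $O(\sqrt r)$.

\paragraph{Step 4: the limit $r\to0$.}
We now write $(\vr_r,u_r)$ for the approximate solutions. The Aubin--Lions--Simon lemma \cite{Si}, applied with \eqref{compat} and the equations, gives a subsequence such that
\[
\vr_r\to\vr\ \text{ in }C([0,T];L^1),\qquad\vr_ru_r\to\vr u\ \text{ in }L^1L^1,
\]
and both convergences hold almost everywhere. Thus $u_r\to u$ a.e.\ on $\{\vr>0\}$, and $F_r\to\ep^{-2}\sqrt\vr\,\nabla G$ in $L^\infty L^2$. For every bounded continuous $B$, the products $\sqrt{\vr_r}\,B(u_r)$ and $\vr_r^{\gamma/2}B(u_r)$ converge strongly in $L^2L^2$. We may also assume that $\bM_r$, $\nabla\sqrt{\vr_r}$ and $\nabla\vr_r^{\gamma/2}$ converge weakly in $L^2L^2$.

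These convergences allow us to pass to the limit in the continuity equation, and in
\[
\nabla(\vr_r\varphi(u_r))=\sqrt{\vr_r}\,\bM_r^t\,\nabla\varphi(u_r)+2\sqrt{\vr_r}\,\varphi(u_r)\nabla\sqrt{\vr_r},\qquad\varphi\in C_c^\infty(\R^d).
\]
Letting $\varphi$ tend to a coordinate function then gives \eqref{compat}.

They also allow us to pass to the limit in \eqref{chain} with $\Phi(z)=\varphi(u)$. Indeed, $r\bK_r\to0$ in $L^2L^2$ and $r\vr_r|u_r|^3\to0$ in $L^1L^1$. This gives \eqref{ren}, with
\[
\Lambda_\ep=C\limsup_{r\to0}\|\bM_r\|_{L^2L^2}\|\bS_r\|_{L^2L^2}.
\]

The right-hand side of \eqref{appent} converges to
\[
\ep^{-2}\Big[\int\vr\,G\Big]_0^t-\frac{2k\mu}{\ep^2}\int_0^t\!\!\int\vr\,\Delta G .
\]
Lower semicontinuity then gives \eqref{ent} for every $k\in[0,1]$. Since $H\ge0$, the same limit in \eqref{appent}, with $k=0$ and $k=1/2$, shows that
\[
\limsup_{r\to0}\|\bS_r\|_{L^2L^2}^2\le CE_\ep,\qquad
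\limsup_{r\to0}\|\bM_r\|_{L^2L^2}^2\le C\Big(\cE_{1/2}(0)+\ep^{-2}\int\vr_{0,\ep}\Big)\le C\ep^{-2},
\]
where $C$ does not depend on $\ep$. Hence $\Lambda_\ep\le C/\ep$, which completes the proof. \qed

\end{document}
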